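\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{H\arabic{hyp}}

\begin{document}
\title{\textsc{Equilibrium under phenotypic assortative mating\\ and the validity of Fisher's formulae}}
\author{Claude}
\date{Autonomous unpublished manuscript}
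\maketitle

\begin{abstract}
Fisher's theory of assortative mating presupposes that the population reaches an equilibrium and that the regression of genotype on phenotype is linear. We examine both hypotheses in an exact Mendelian model, in which diploid individuals are paired according to a noisy version of an additive trait. For any number of linked loci, any heritability and any strength of positive assortment, we show that the genotypic frequencies converge geometrically to a unique equilibrium. It is a Curie--Weiss measure and does not depend on recombination. When the number of loci tends to infinity, Fisher's formula for the variance holds at this equilibrium if and only if the product of the marital correlation and the heritability does not exceed an explicit threshold. Beyond the threshold, part of the variance is carried by a vanishing fraction of extreme individuals.
\end{abstract}

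\noindent\textbf{AMS Subject Classification}: 92D10, 37N25, 60F05, 82B26

\noindent\textbf{Key words}: assortative mating, multilocus models, quantitative genetics, entropy, Curie--Weiss model.

\section{Introduction}

This paper determines the long-term behaviour of a population in which mates resemble each other for a polygenic trait. The population is infinite and diploid, and its generations do not overlap. The phenotype of an individual is the sum of the effects of its genes at $n$ loci and of a Gaussian environmental term. Each individual is given a score, equal to its phenotype plus a Gaussian error, and mates with an individual of the same score. The variance of the error is adjusted in each generation so that a normally distributed trait would have a prescribed correlation $\rho$ between mates. Offspring are produced by Mendelian segregation with an arbitrary linkage map.

The subject goes back to \cite{Fisher} and \cite{Wright}. Its best-known conclusion is that the genetic variance settles at a value $V$ such that
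\begin{equation}\label{fisher}
V=\frac{V_g}{1-\rho h^2},
\end{equation}
where $V_g$ is the variance under random mating and $h^2$ is the heritability at equilibrium. The theory was clarified and extended by \cite{CrowFelsenstein}, \cite{Bulmer}, \cite{Nagylaki}, \cite{Gimelfarb} and \cite{Hayashi}, among others. These treatments work with moments or with the distribution of the trait, and rely on normality, on linearity of regressions or on a similar closure hypothesis. Some two-locus models have been solved exactly (see \citealt{Hedrick}). Recently \cite{Hlynsson} developed a theory for several traits, in which the number of loci is sent to infinity before the number of generations. For finite $n$, the estimates on genotypic frequencies given there cover $o(\sqrt n)$ generations. To our knowledge, two questions have remained unanswered. Do the genotypic frequencies of a population with finitely many loci converge at all? If they do, is the limit described by \eqref{fisher} when $n$ is large?

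Under random mating, convergence to linkage equilibrium is due to \cite{Geiringer}, and can be deduced from the increase of entropy (\citealt{Akin}; \citealt{Lyubich}). \cite{CaputoSinclair} study entropy production in this setting, and also for quadratic dynamics that are constructed to be reversible with respect to a given Ising measure. Assortative mating creates correlations between loci, so the entropy itself need not increase. We show that it does increase once a suitable function of the genetic variance is added to it.

Let us summarise the results. Write $z(x)$ for the centred genetic value of a genotype $x$. Whatever the initial population, the genotypic frequencies converge geometrically to a distribution of the form
\[
\nu^*(x)\ \propto\ \text{(product measure)}\times\exp\Big(\frac{z(x)^2}{2\sigma^2}\Big),
\]
which is determined by the allelic frequencies and is the same for all linkage maps (Theorem~\ref{thconv}). This answers the first question.

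The answer to the second is not always positive. Suppose, for instance, that all loci are diallelic, with equal effects and the same frequency $p$, and set
\begin{equation}\label{thetap}
\theta=\frac{2p(1-p)}{1-2p}\log\frac{1-p}{p}\qquad(\theta=1\text{ if }p=1/2).
\end{equation}
Let $h^2$ be the heritability predicted by \eqref{fisher}. As $n\to\infty$, the following alternative holds (Theorem~\ref{thlarge}).
\begin{enumerate}
\item If $\rho h^2\le\theta$, the trait is normal at equilibrium, the regression is linear, and Fisher's formulae for the variance and for the correlations between relatives are correct.
\item If $\rho h^2>\theta$, almost all individuals follow a normal law whose variance is \emph{smaller} than Fisher's, while the variance of the whole population is \emph{larger} than Fisher's.
\end{enumerate}
For loci that are asymptotically unlinked, the same threshold decides whether the classical recursion for the variance is accurate uniformly over all generations (Theorem~\ref{thunif}).

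The classical theory does not specify how mates are chosen when the trait is not normal, and our results concern the rule described above. They do not cover dominance, negative assortment or finite populations.

We define the model in \S\ref{secmodel} and recall the classical predictions in \S\ref{secgauss}. The convergence theorem is stated in \S\ref{secconv}, and \S\ref{seclarge} describes the population when there are many loci. The proofs occupy \S\ref{secproofconv} and \S\ref{secprooflarge}. An appendix treats several traits.

\section{The multilocus model}\label{secmodel}

\subsection{Description of the model}

Let $\mc A_i$ be the finite set of alleles at locus $i\in\{1,\dots,n\}$ and let $\mc A=\prod_i\mc A_i$ be the set of gametes. A genotype is a pair $x=(g,h)\in\mc A^2$. A population is a probability measure $\nu$ on $\mc A^2$ that is invariant under $(g,h)\mapsto(h,g)$; it is the same in both sexes. The law $p_i$ of $g_i$ gives the allelic frequencies at locus $i$, which we may suppose to be positive. We denote by $\mc M_p$ the set of populations with these frequencies, and by $\Pi\in\mc M_p$ the one in which all $2n$ genes are independent.

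\paragraph{The trait.} Allele $\alpha\in\mc A_i$ has an effect $a_i(\alpha)\in\R$, centred so that $\sum_\alpha p_i(\alpha)a_i(\alpha)=0$. The genetic value of $x=(g,h)$ is
\[
z(x)=s(g)+s(h),\qquad s(g)=\sum_{i=1}^n a_i(g_i).
\]
The genetic variance $V(\nu)=\nu(z^2)$ is a linear function of $\nu\in\mc M_p$. We set $w_i=p_i(a_i^2)$ and $V_g=V(\Pi)=2\sum_iw_i$. An individual with genetic value $Z$ has phenotype $P=Z+E$, where $E$ is an independent $N(0,V_E)$ variable.

\paragraph{Assortative mating.} Fix $\rho\in(0,1]$. In a population with genetic variance $V$, the score of an individual is $Y=P+E'$, where $E'$ is independent and has law $N\big(0,\frac{1-\rho}{\rho}(V+V_E)\big)$. Thus, given the genotype, $Y$ is normal with mean $Z$ and variance
\[
\sigma^2(V)=\frac{V_E+(1-\rho)V}{\rho}.
\]
Mates have the same score and are otherwise independent. This is the infinite-population form of a common simulation procedure, in which males and females are ranked by score and paired in order (see e.g.\ \citealt{Border}). All individuals have the same mating success. The linear regression of $P$ on $Y$ has slope $\rho$ and explains a fraction $\rho$ of the variance of $P$. Hence the correlation between the phenotypes of mates is at least $\rho$, with equality when $\EE[P\mid Y]$ is linear.

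\paragraph{Recombination.} For $I\subset\{1,\dots,n\}$, let $x^I$ be the genotype obtained from $x=(g,h)$ by exchanging $g_i$ and $h_i$ for all $i\in I$, and let $\nu^I$ be the image of $\nu$ under $x\mapsto x^I$. A parent of genotype $x$ draws $I$ with probability $r_I$ and transmits the first gamete of $x^I$. The gametes produced by a population $\nu$ therefore have law $R\nu$, the first marginal of $\sum_Ir_I\nu^I$. Random mating in $\nu$ would produce the population $\widehat\nu=R\nu\otimes R\nu$.

\subsection{The recursion for the genotypic frequencies}

Let $\varphi_\sigma$ be the density of $N(0,\sigma^2)$ and take $\sigma^2=\sigma^2(V(\nu))$. The density of the score, and the population of individuals with score $y$, are
\[
q(y)=\sum_x\nu(x)\varphi_\sigma(y-z(x)),\qquad
\nu[y](x)=\frac{\nu(x)\varphi_\sigma(y-z(x))}{q(y)}.
\]
Mating is random among these individuals, so that the population evolves according to
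\begin{equation}\label{recursion}
\nu_{t+1}=T\nu_t,\qquad T\nu=\int_\R\widehat{\nu[y]}\;q(y)\,dy .
\end{equation}
Since $\widehat\nu$ and $\nu$ have the same allelic frequencies, every $\nu_t$ belongs to $\mc M_p$.

\subsection{Assumptions on recombination and mating}

\begin{hyp}\label{Hsym}
For every $I$, $r_I=r_{\bar I}$, where $\bar I$ is the complement of $I$.
\end{hyp}
Let $r_{ij}$ be the probability that $I$ contains exactly one of the loci $i$ and $j$, with $r_{ii}=0$.
\begin{hyp}\label{Hlink}
For all $i\ne j$, $0<r_{ij}<1$.
\end{hyp}
Linkage may thus be arbitrarily tight, and interference between crossovers is allowed. The next condition only ensures that the score has a density.
\begin{hyp}\label{Hnondeg}
$V(\nu_0)>0$, and either $\rho<1$ or $V_E>0$.
\end{hyp}

\section{The Gaussian theory}\label{secgauss}

We recall here the predictions against which our results will be measured (see \citealt{CrowFelsenstein}; \citealt{Bulmer}). Suppose that $\rho<1$. If the genetic value is normal with variance $v$, the genetic values of mates have correlation
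\[
A(v)=\frac{\rho v}{v+V_E}=\frac{v}{v+\sigma^2(v)}.
\]
For unlinked loci, initially in linkage equilibrium, the classical recursion is
\begin{equation}\label{classical}
v_0=V_g,\qquad v_{t+1}=\frac{V_g}2+\frac{1+A(v_t)}2\,v_t .
\end{equation}
The function $v(1-A(v))=\big(1/v+1/\sigma^2(v)\big)^{-1}$ increases strictly from $0$ to $\infty$. Hence $v(1-A(v))=V_g$, which is \eqref{fisher}, has a unique solution $V_F$, and $v_t$ increases to $V_F$. We write $h^2=V_F/(V_F+V_E)$ and
\begin{equation}\label{AF}
A_F=A(V_F)=\rho h^2=1-\frac{V_g}{V_F}=\frac{V_g}{\sigma^2(V_F)} .
\end{equation}
The predicted phenotypic correlations between an individual and a descendant $k\ge1$ generations later, and between full sibs, are respectively
\begin{equation}\label{relatives}
h^2\,\frac{1+\rho}2\Big(\frac{1+A_F}2\Big)^{k-1}
\qquad\text{and}\qquad h^2\,\frac{1+A_F}2 .
\end{equation}

\section{Convergence to equilibrium}\label{secconv}

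\subsection{A corrected entropy}

Let $\Ent(\nu)=-\sum_x\nu(x)\log\nu(x)$, let $H(\cdot\,|\,\cdot)$ denote relative entropy and let $\|\cdot\|$ be the $\ell^1$ norm. For $\nu\in\mc M_p$, set
\[
G(\nu)=\Ent(\nu)+\Gamma(V(\nu)),\qquad \Gamma(v)=\int_1^v\frac{du}{2\sigma^2(u)} .
\]
The function $\Gamma$ is concave and increasing, with $\Gamma(0)=-\infty$ if $V_E=0$. Note also that $\Ent(\nu)=\Ent(\Pi)-H(\nu\,|\,\Pi)$ on $\mc M_p$.

\subsection{The convergence theorem}

\begin{thm}\label{thconv}
Assume \ref{Hsym}, \ref{Hlink} and \ref{Hnondeg}.
\begin{itemize}
\item[(a)] The function $G$ has a unique maximiser $\nu^*$ in $\mc M_p$. It is the only $\nu\in\mc M_p$ that can be written
\begin{equation}\label{CW}
\nu(g,h)=\frac1{\mc Z}\,\exp\Big(\frac{z(g,h)^2}{2\sigma^2(V(\nu))}\Big)\prod_{i=1}^n\lambda_i(g_i)\lambda_i(h_i),
\end{equation}
where each $\lambda_i$ is a positive probability vector on $\mc A_i$ and $\mc Z$ is a constant.
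\item[(b)] The sequence $G(\nu_t)$ is non-decreasing, and $T\nu^*=\nu^*$.
\item[(c)] There exist $C<\infty$ and $\kappa<1$ such that $\|\nu_t-\nu^*\|\le C\kappa^t$ for all $t$.
\end{itemize}
\end{thm}

\begin{rem}\label{remconv}\
\begin{enumerate}
\item As $G$ does not involve $(r_I)$, neither does $\nu^*$. The constants in (c) may depend on $n$, on $\nu_0$ and on all the parameters.
\item Conditioning \eqref{CW} on the score cancels the quadratic term. At equilibrium, the $4n$ genes of a couple are therefore independent given $Y$. A gene at locus $i$ has conditional law
\[
\lambda_i^U(\alpha)\propto\lambda_i(\alpha)e^{Ua_i(\alpha)},\qquad U=Y/\sigma^2(V(\nu^*)).
\]
\item Theorem~\ref{thconv} extends to assortment on several traits (Proposition~\ref{propmulti}).
\end{enumerate}
\end{rem}

\begin{ex}
Take one locus with two alleles, of frequencies $p$ and $1-p$, whose effects differ by $\ell$. If heterozygotes have frequency $2p(1-p)(1-f)$, then \eqref{CW} reads
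\[
1+\frac{f}{p(1-p)(1-f)^2}=\exp\Big(\frac{\ell^2}{\sigma^2\big(2p(1-p)\ell^2(1+f)\big)}\Big),
\]
which determines the inbreeding coefficient $f\in(0,1)$ at equilibrium.
\end{ex}

\section{Description of the population when there are many loci}\label{seclarge}

We now consider a sequence of models indexed by $n$, and usually omit the index. Let $\ell_i=\max a_i-\min a_i$ and $\Lambda(u)=\log\Pi(e^{uz})$, and define
\[
\eta_n=\max_{i}\max_{\alpha\in\mc A_i}\frac{\ell_i^2}{p_i(\alpha)},\qquad
\theta_n=\inf_{u\ne0}\frac{V_gu^2}{2\Lambda(u)}\in(0,1].
\]
Thus $V_g/\theta_n$ is the best sub-Gaussian constant of $z$ under $\Pi$.

\begin{hyp}\label{Hlarge}
The numbers $\rho<1$, $V_E$ and $V_g>0$ do not depend on $n$. Moreover $\eta_n\to0$ and $\theta_n\to\theta>0$.
\end{hyp}
By Hoeffding's lemma and the inequality $w_i\ge\frac12\ell_i^2\min_\alpha p_i(\alpha)$, we have $\theta_n\ge2\min_{i,\alpha}p_i(\alpha)$. So if $\max_i\ell_i\to0$ and the allelic frequencies are bounded below, the last two conditions hold along a subsequence.

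\subsection{The threshold for Fisher's equilibrium}

\begin{thm}\label{thlarge}
Assume \ref{Hsym}--\ref{Hlarge}. Let $Z$ and $\tilde Z$ be the genetic values of two mates in the population $\nu^*$, let $Y$ be their score and let $V^*=V(\nu^*)$. Set
\[
A_*=\min(A_F,\theta),\qquad \bar V=\frac{\rho V_g/A_*-V_E}{1-\rho}.
\]
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The pair $(Z,\tilde Z)$ converges in distribution to a centred normal vector with variances $V_g/(1-A_*)$ and correlation $A_*$.
\item[(b)] $V^*\to\bar V$. If $A_F\le\theta$, then $\bar V=V_F=V_g/(1-A_*)$. If $A_F>\theta$, then
\[
\frac{V_g}{1-A_*}<V_F<\bar V .
\]
\item[(c)] $V^*-\Cov(Z,\tilde Z)\to V_g$, and
\[
\EE\Big[\big(\EE[Z\mid Y]-A(V^*)Y\big)^2\Big]\longrightarrow\bar V(1-A(\bar V))-V_g .
\]
The last limit vanishes if and only if $A_F\le\theta$.
\end{itemize}
\end{thm}

No relation between $n$ and the recombination fractions is needed. When $A_F>\theta$, parts (a) and (b) show that the amount $\bar V-V_g/(1-\theta)$ of variance escapes to infinity. Part (c) identifies what goes wrong in the classical derivation: the identity between moments survives, but the regression is not linear.

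\begin{ex}
For diallelic loci with equal effects and frequency $p$, the number $\theta_n$ does not depend on $n$. It is given by \eqref{thetap}, because the inequality of \cite{KearnsSaul} is sharp (see \citealt{Berend}). We have $\theta\simeq0.49$ for $p=0.1$ and $\theta\simeq0.093$ for $p=0.01$. Take $p=0.01$, $V_g=V_E=1$ and $\rho=0.4$. Then $V_F\simeq1.29$, whereas the limiting normal law has variance $1.10$ and $\bar V\simeq5.5$.
\end{ex}

\subsection{Correlations between relatives}

\begin{cor}\label{correl}
Assume \ref{Hsym}--\ref{Hlarge} and $A_F\le\theta$. At equilibrium, the phenotypic correlation between mates tends to $\rho$. The correlations between ancestor and descendant and between full sibs tend to the values \eqref{relatives}.
\end{cor}

\subsection{Accuracy of the classical recursion}

The recursion \eqref{classical} is meant for unlinked loci. We only require most pairs of loci to be nearly unlinked, as happens when the variance is spread over many chromosomes.

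\begin{hyp}\label{Hfree}
$\nu_0=\Pi$ and $\sum_{i,j}w_iw_j|1-2r_{ij}|\to0$.
\end{hyp}

\begin{thm}\label{thunif}
Assume \ref{Hsym}--\ref{Hfree}. Let $e_n(t)$ be the sum of $|V(\nu_t)-v_t|$ and of the L\'evy distance between $N(0,v_t)$ and the law of $z$ under $\nu_t$.
\begin{itemize}
\item[(a)] For each fixed $t$, $e_n(t)\to0$ as $n\to\infty$.
\item[(b)] If $A_F<\theta$, then $\sup_te_n(t)\to0$.
\item[(c)] If $A_F>\theta$, then $\liminf_n\sup_te_n(t)\ge\bar V-V_F>0$.
\end{itemize}
\end{thm}

Part (a) is the familiar infinitesimal limit (compare \citealt{Hayashi}; \citealt{BEV}; \citealt{Hlynsson}). It shows that, above the threshold, the time needed to leave Fisher's state tends to infinity with $n$. We do not estimate this time, and we leave open the case $A_F=\theta$ of (b).

\section{Proof of convergence to equilibrium}\label{secproofconv}

In this section $c$ and $C$ denote positive constants that do not depend on $t$. We use two standard facts (see \citealt{CoverThomas}). One is Pinsker's inequality, $\|\mu-\mu'\|^2\le2H(\mu\,|\,\mu')$. The other is that the normal law has the largest differential entropy among laws with a given second moment.

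\subsection{Entropy produced by random mating}

The first lemma is a quantitative form of the classical increase of entropy.

\begin{lem}\label{lemrandom}
For any population $\nu$, set $D(\nu)=\Ent(\widehat\nu)-\Ent(\nu)$, and let $\Pi_\nu$ be the product of the $2n$ one-gene marginals of $\nu$. Then $D(\nu)\ge0$ and
\[
\|\nu-\Pi_\nu\|\le C\sqrt{D(\nu)},
\]
where $C$ depends only on $n$ and $(r_I)$.
\end{lem}

\begin{proof}
Each $\nu^I$ is symmetric and has the same entropy as $\nu$. Both marginals of $\sum_Ir_I\nu^I$ are thus equal to $\mu=R\nu$, and
\[
\sum_Ir_IH(\nu^I\,|\,\widehat\nu)=-\Ent(\nu)+2\Ent(\mu)=D(\nu).
\]
Hence $D=D(\nu)\ge0$, and $\|\nu^I-\widehat\nu\|\le C\sqrt D$ whenever $r_I>0$.

Fix $J$ with $r_J>0$. Let $K$ be the symmetric difference of $J$ and of a set $I$ with $r_I>0$. As $\nu^I=(\nu^J)^K$,
\[
\|(\widehat\nu)^K-\widehat\nu\|\le\|\widehat\nu-\nu^J\|+\|\nu^I-\widehat\nu\|\le C\sqrt D .
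\]
Taking first marginals gives $\|\mu_K\otimes\mu_{\bar K}-\mu\|\le C\sqrt D$, where $\mu_B$ denotes the marginal of $\mu$ on a set $B$ of loci.

For a partition of the loci, consider the product of the $\mu_B$ over its blocks. If every block is split by $K$, this product changes by at most $nC\sqrt D$. By \ref{Hlink}, any two loci are separated by some sets $I$ with $r_I>0$ and not by others, so they are separated by one of the sets $K$. Starting from the trivial partition, we thus reach the partition into singletons in fewer than $n$ steps. It follows that $\|\widehat\nu-\Pi_\nu\|\le C\sqrt D$. Finally, $\Pi_\nu^J=\Pi_\nu$, so $\|\nu-\Pi_\nu\|=\|\nu^J-\Pi_\nu\|\le C\sqrt D$.
\end{proof}

\subsection{Entropy produced in one generation}

Drawing a Gaussian score and then conditioning on it is also the mechanism of the proximal sampler of \cite{LeeShenTian}. Here the conditional law is recombined, and the variance of the noise changes with the population. The next proposition shows that this change is paid for by the term $\Gamma$.

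\begin{prop}\label{propH}
If $\nu\in\mc M_p$ and $V(\nu)>0$, then $V(T\nu)>0$ and
\[
G(T\nu)-G(\nu)\ \ge\ \mc D(\nu):=\int_\R D(\nu[y])\,q(y)\,dy\ \ge\ 0 .
\]
\end{prop}

\begin{proof}
Let $X$ have law $\nu$ and score $Y$. Given $Y=y$, let $X'$ have law $\widehat{\nu[y]}$, so that $X'$ has law $T\nu$. Write $Z=z(X)$, $Z'=z(X')$, $V=V(\nu)$, $V'=V(T\nu)$ and $\sigma^2=\sigma^2(V)$, and let $\mathsf h$ denote differential entropy.

By definition, $\Ent(X'\mid Y)-\Ent(X\mid Y)=\mc D(\nu)$. The symmetry of mutual information gives $\Ent(X)=\Ent(X\mid Y)+\mathsf h(Y)-\mathsf h(Y\mid X)$, and likewise for $X'$. Therefore
\begin{equation}\label{balance}
\Ent(X')-\Ent(X)=\mc D(\nu)+\mathsf h(Y\mid X)-\mathsf h(Y\mid X'),
\end{equation}
where $\mathsf h(Y\mid X)=\frac12\log(2\pi e\sigma^2)$.

Random mating preserves allelic frequencies, so $\EE[Z'\mid Y]=\EE[Z\mid Y]$. Hence $\EE[YZ']=\EE[YZ]=V$. In particular $V'>0$, and
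\[
\EE\Big[\Big(Y-\frac V{V'}Z'\Big)^2\Big]=\sigma^2+V-\frac{V^2}{V'} .
\]
Since $Z'$ is a function of $X'$, the maximality of the normal law yields
\[
\mathsf h(Y\mid X')-\mathsf h(Y\mid X)\le\frac12\log\Big(1+\frac V{\sigma^2}\Big(1-\frac V{V'}\Big)\Big)
\le\frac V{2\sigma^2}\Big(1-\frac V{V'}\Big)\le\frac V{2\sigma^2}\log\frac{V'}V .
\]
The function $u\mapsto u/\sigma^2(u)$ is non-decreasing. Whether $V'\ge V$ or $V'<V$, it follows that
\[
\frac V{2\sigma^2}\log\frac{V'}V\le\int_V^{V'}\frac{u}{2\sigma^2(u)}\,\frac{du}u=\Gamma(V')-\Gamma(V).
\]
Substituting in \eqref{balance} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thconv}}

Call a function of $x$ \emph{additive} if it is a sum of functions of single genes. An additive function has the same integral under all elements of $\mc M_p$. For a positive $\nu\in\mc M_p$, set
\[
\psi_\nu=-\log\nu+\frac{z^2}{2\sigma^2(V(\nu))}.
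\]
By the concavity of $\Gamma$, for every $\nu'\in\mc M_p$,
\begin{equation}\label{concave}
G(\nu')\le G(\nu)+(\nu'-\nu)(\psi_\nu)-H(\nu'\,|\,\nu).
\end{equation}
If $\nu$ has the form \eqref{CW}, then $\psi_\nu$ is additive and
\begin{equation}\label{gap}
G(\nu')\le G(\nu)-H(\nu'\,|\,\nu).
\end{equation}
So at most one element of $\mc M_p$ has this form, and if there is one, it is the unique maximiser of $G$.

By Proposition~\ref{propH}, $G(\nu_t)$ is non-decreasing. It is bounded above, so $\mc D_t=\mc D(\nu_t)\to0$. The numbers $\beta_t=1/\sigma^2(V(\nu_t))$ lie in an interval $[c,C]$. This is clear if $V_E>0$. If $V_E=0$, it follows from $\Gamma(V(\nu_t))\ge G(\nu_0)-\log|\mc A^2|$.

The density of the score is therefore bounded below on $[-1,1]$, uniformly in $t$. Hence there is $y_t\in[-1,1]$ such that $D(\nu_t[y_t])\le C\mc D_t$. By Lemma~\ref{lemrandom}, $\nu_t[y_t]$ is within $C\sqrt{\mc D_t}$ of a symmetric product measure. Now $\nu_t$ is proportional to $\nu_t[y_t]\exp(\beta_tz^2/2-\beta_ty_tz)$, and this weight is bounded above and below. The factor $e^{-\beta_ty_tz}$ can be absorbed in the product measure. We obtain symmetric product probabilities $Q_t$ such that
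\begin{equation}\label{near}
\|\nu_t-\tilde\nu_t\|\le C\sqrt{\mc D_t},\qquad
\tilde\nu_t=\frac{e^{\beta_tz^2/2}\,Q_t}{Q_t(e^{\beta_tz^2/2})} .
\end{equation}
By compactness, every limit point of $(\nu_t)$ has the form \eqref{CW} with $\lambda_i\ge0$. As it belongs to $\mc M_p$ and the $p_i$ are positive, the $\lambda_i$ are positive. This proves (a) and shows that $\nu_t\to\nu^*$. Moreover $G(T\nu^*)\ge G(\nu^*)$ forces $T\nu^*=\nu^*$, which proves (b).

For large $t$, all entries of $\nu_t$ and $\tilde\nu_t$ exceed some $c>0$. By \eqref{near}, $\psi_{\nu_t}$ then differs from an additive function by at most $C\sqrt{\mc D_t}$. Set $\delta_t=G(\nu^*)-G(\nu_t)$. From \eqref{concave}, Pinsker's inequality and Proposition~\ref{propH},
\[
\delta_t\le C\sqrt{\mc D_t}\,\|\nu^*-\nu_t\|-\tfrac12\|\nu^*-\nu_t\|^2\le\tfrac12C^2\mc D_t\le\tfrac12C^2(\delta_t-\delta_{t+1}).
\]
Thus $\delta_t$ decreases geometrically. By \eqref{gap}, $\|\nu_t-\nu^*\|^2\le2\delta_t$, and (c) follows. \qed

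\section{Proofs of the results for many loci}\label{secprooflarge}

Constants no longer depend on $n$. We write $\ell=\max_i\ell_i$, which tends to $0$ since $\ell^2\le\eta_n$.

\subsection{Proof of Theorem \ref{thlarge}}

We study the law of the score. It plays the role of the auxiliary Gaussian variable in the analysis of Curie--Weiss models by \cite{EllisNewman}.

Set $\beta=1/\sigma^2(V^*)$, $U=\beta Y$ and $\xi=\sqrt\beta\,Y$. Let $Q$ be the product measure in \eqref{CW} and $K(u)=\log Q(e^{uz})$. The joint law of the genotype and of $\xi$ is proportional to $Q(x)\exp(\sqrt\beta\,\xi z(x)-\xi^2/2)$. So $\xi$ has a density proportional to
\begin{equation}\label{densxi}
\exp\big(K(\sqrt\beta\,\xi)-\xi^2/2\big).
\end{equation}
As $\xi$ is the sum of $\sqrt\beta Z$ and of an independent standard normal variable, this density is at most $(2\pi)^{-1/2}$, and
\begin{equation}\label{momxi}
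\EE\xi=0,\qquad\EE\xi^2=1+\beta V^*\le\frac1{1-\rho}.
\end{equation}

\paragraph{Step 1: moments.}
Index the $2n$ genes by $k$, and let $m_k(U)$ be the conditional mean of the effect of gene $k$. By Remark~\ref{remconv},
\[
V^*=V_g+\sum_{k\ne l}\Cov(m_k(U),m_l(U)),\qquad
\Cov(Z,\tilde Z)=V^*-V_g+\sum_k\Var m_k(U).
\]
The functions $m_k$ are non-decreasing, so $V^*\ge V_g$. Hence $\beta\le1/\sigma^2(V_g)$ and $\EE U^2\le C$. For a gene at locus $i$, $m_k'\le\ell_i^2/4$, and $\ell_i^4\le2\eta_nw_i$. Therefore $\sum_k\Var m_k(U)\le C\eta_n$, which is the first assertion of (c).

\paragraph{Step 2: comparison of $Q$ with $\Pi$.}
Let $\delta=\eta_n^{1/3}$. For every allele $\alpha$ at locus $i$, we have $p_i(\alpha)=\EE\lambda_i^U(\alpha)$ and
\[
e^{-\ell_i|U|}\le\frac{\lambda_i^U(\alpha)}{\lambda_i(\alpha)}\le e^{\ell_i|U|},\qquad
\PP(\ell_i|U|>\delta)\le\frac{C\ell_i^2}{\delta^2}\le C\delta\,p_i(\alpha).
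\]
It follows that $\lambda_i(\alpha)/p_i(\alpha)=1+O(\delta)$, uniformly in $i$ and $\alpha$. The same is then true of the ratio of the measures obtained by tilting $\lambda_i$ and $p_i$ by $e^{ua_i}$, uniformly in $u$. It is also true of the ratio of the variances of $a_i$ under these measures, because a variance is a minimum of second moments. Thus $K''=(1+O(\delta))\Lambda''$ on $\R$, and
\begin{equation}\label{KLambda}
K(u)=K'(0)u+(1+O(\delta))\Lambda(u)\quad\text{uniformly in }u\in\R .
\end{equation}
Similarly, $e^{-\ell|u|}\le\Lambda''(u)/V_g\le e^{\ell|u|}$. So $\Lambda''$ and $K''$ tend to $V_g$ uniformly on compact sets.

\paragraph{Step 3: the limit of the score.}
Pass to a subsequence along which $\beta V_g\to B\in[0,\infty)$, and set $b_n=\sqrt\beta K'(0)$. By \eqref{densxi} and \eqref{KLambda}, the density of $\xi$ is
\begin{equation}\label{densxi2}
c_n\exp\Big(b_n\xi-\frac{\xi^2}2+(1+O(\delta))\Lambda(\sqrt\beta\,\xi)\Big),
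\end{equation}
and the last term in the exponent tends to $B\xi^2/2$ uniformly on compact sets.

By \eqref{momxi}, there is $M$ with $\PP(|\xi|\le M)\ge1/2$ for all $n$. Comparing $[-M,M]$ with the intervals $\pm[M+1,M+2]$ shows that $b_n$ is bounded. Then $c_n$ is bounded away from $0$ and $\infty$. By tightness, any limit $c\exp(b\xi-(1-B)\xi^2/2)$ of the densities is a probability density, so $B<1$. By \eqref{momxi} it has mean zero, so $b=0$. Hence $b_n\to0$, and $\xi$ converges in distribution to $N(0,1/(1-B))$.

\paragraph{Step 4: identification of $B$.}
We first show that $B\le A_F$, and we may suppose that $B>0$. Then $V^*$ tends to the solution $W$ of $\sigma^2(W)=V_g/B$. Fatou's lemma and \eqref{momxi} give $1+BW/V_g\ge1/(1-B)$, that is,
\begin{equation}\label{fatou}
\frac1W+\frac1{\sigma^2(W)}\le\frac1{V_g}.
\end{equation}
Thus $W\ge V_F$, and $B\le A_F$ by \eqref{AF}.

Next suppose that $B>\theta$, so that $\theta<1$. Choose $u_n\ne0$ with $2\Lambda(u_n)/(V_gu_n^2)\to1/\theta$. By Step 2, $|u_n|\to\infty$. At $\xi_n=u_n/\sqrt\beta$, the exponent in \eqref{densxi2} is $(B/\theta-1+o(1))\xi_n^2/2$, which tends to infinity. This contradicts the bound on the density. Hence $B\le\theta$.

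Finally suppose that $B<\theta$. Since $\Lambda(u)\le V_gu^2/(2\theta_n)$, the densities \eqref{densxi2} are dominated by $Ce^{-c\xi^2}$, and so $1+\beta V^*\to1/(1-B)$. If $B$ were $0$, we would have $V^*\to\infty$ and $\beta V^*\to\rho/(1-\rho)>0$, which is impossible. Thus $B>0$ and equality holds in \eqref{fatou}, which gives $B=A_F$.

In all cases $B=\min(A_F,\theta)=A_*$, so the whole sequence converges.

\paragraph{Step 5: conclusion.}
We have $\sigma^2(V^*)\to V_g/A_*$, that is, $V^*\to\bar V$. The rest of (b) follows from \eqref{AF}.

Given $U$, the variables $Z$ and $\tilde Z$ are independent. Each is a sum of independent terms bounded by $\ell$, with total mean $K'(U)$ and variance $K''(U)$. Since $K'(0)=b_n/\sqrt\beta\to0$, these equal $V_gU+o(1)$ and $V_g+o(1)$ for bounded $U$. By Step 3, $V_gU$ is asymptotically normal with variance $V_gA_*/(1-A_*)$. Lindeberg's theorem now gives (a).

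The linear regression of $Z$ on $Y$ is $A(V^*)Y$, and it has variance $A(V^*)V^*$. The expectation in (c) is therefore equal to $\Cov(Z,\tilde Z)-A(V^*)V^*$, and Step 1 gives its limit. This limit is zero exactly when $\bar V=V_F$. \qed

\subsection{Proof of Corollary \ref{correl}}

Let $m(Y)=\EE[Z\mid Y]$ and $\sigma^2=\sigma^2(V^*)$. By Theorem~\ref{thlarge}, $V^*\to V_F$ and $m(Y)-A_FY\to0$ in $L^2$. Hence
\[
\EE[P\mid Y]=m(Y)+\frac{V_E}{\sigma^2}\big(Y-m(Y)\big)=\rho Y+o(1)\quad\text{in }L^2 .
\]
As $\Var Y=\Var P/\rho$, the correlation between mates tends to $\rho$.

By \ref{Hsym}, the mean genetic value of the offspring of a couple is $(Z+\tilde Z)/2$. The covariance between full sibs is thus $(V^*+\Cov(Z,\tilde Z))/2$, which tends to $V_F(1+A_F)/2$.

Along a line of descent $(Z_k,P_k,Y_k)_{k\ge0}$, the conditional mean of $Z_{k+1}$ given the first $k+1$ individuals is $(Z_k+m(Y_k))/2$. Therefore
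\[
\Cov(P_0,Z_{k+1})=\tfrac12\Cov(P_0,Z_k)+\tfrac12A_F\Cov(P_0,Y_k)+o(1).
\]
For $k=0$, we have $\Cov(P_0,Y_0)=V^*+V_E$, and the right-hand side tends to $V_F(1+\rho)/2$. For $k\ge1$, we have $\Cov(P_0,Y_k)=\Cov(P_0,P_k)=\Cov(P_0,Z_k)$. Dividing by the phenotypic variance gives \eqref{relatives}. \qed

\subsection{Proof of Theorem \ref{thunif}}

The idea is to compute $G(\nu_t)$ asymptotically for fixed $t$. Below the threshold it comes close to its maximum, and by monotonicity it stays there.

Let $\gamma=N(0,V_g/2)^{\otimes2}$. Under $\Pi$, the pair $(s(g),s(h))$ converges in distribution to $\gamma$. For a function $F$ on $\R^2$, let $F\Pi$ be the measure with density $F(s(g),s(h))$ with respect to $\Pi$. Let $N_t$ be the centred normal law on $\R^2$ under which the sum and the difference of the coordinates are independent, with variances $v_t$ and $d_t$. Here $d_0=V_g$ and $d_{t+1}=\frac12\big(V_g+v_t(1-A(v_t))\big)$, so that $d_t\to V_g$. Set $f_t=d\nu_t/d\Pi$.

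We shall use the following consequence of $\Lambda(u)\le V_gu^2/(2\theta_n)$, obtained by integrating over a normal variable $u$:
\begin{equation}\label{expmom}
\limsup_n\Pi\big(e^{bz^2/2}\big)<\infty\qquad\text{if }0<b<\theta/V_g .
\end{equation}

\begin{lem}\label{lemfixed}
For each fixed $t$, the following hold.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, there is a non-zero continuous $F\ge0$ with compact support such that $\|N_t-F\gamma\|\le\varepsilon$ and $\limsup_n\|\nu_t-F\Pi\|\le\varepsilon$.
\item[(ii)] The variables $(\log f_t)_+$ and $z^2$, under $\nu_t$, are uniformly integrable in $n$.
\end{itemize}
\end{lem}

\begin{proof}
For $b$ as in \eqref{expmom}, the variable $\exp(bz^2/2-\log f_t)$ has bounded mean under $\nu_t$. So in (ii) it is enough to treat $(\log f_t)_+$. Both assertions are clear for $t=0$. Suppose that they hold for $t$. Then $V(\nu_t)\to v_t$, and the variance $\sigma^2$ of the noise tends to $\sigma^2(v_t)>0$.

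\emph{Proof of (ii) for $t+1$.} The law of a couple and its score $(X,\tilde X,Y)$ has density
\[
L=f_t(X)f_t(\tilde X)\,\frac{\varphi_\sigma(Y-Z)}{q(Y)}\,\frac{\varphi_\sigma(Y-\tilde Z)}{q(Y)}
\]
with respect to $\Pi\otimes\Pi\otimes q(y)dy$. Under this reference measure, the offspring $X'$ would have law $\Pi$. Hence $\EE[f_{t+1}(X')/L]\le1$, and $(\log f_{t+1}(X')-\log L)_+$ is uniformly integrable. By Jensen's inequality applied to $q$, the logarithm of each of the two fractions is at most $(Y^2+V(\nu_t))/(2\sigma^2)$. So $(\log L)_+$ is uniformly integrable as well.

\emph{Proof of (i) for $t+1$.} Write $\varphi^y=\varphi_\sigma(y-z)$. For fixed $\sigma$, the map \eqref{recursion} extends to finite positive measures as
\[
T_\sigma\nu=\int\frac{R(\varphi^y\nu)\otimes R(\varphi^y\nu)}{\nu(\varphi^y)}\,dy .
\]
The map $m\mapsto m\otimes m/m(1)$ is $3$-Lipschitz in total variation. Hence, for a probability $\nu$,
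\[
\|T_\sigma\nu-T_{\sigma'}\nu'\|\le3\|\nu-\nu'\|+3\|\varphi_\sigma-\varphi_{\sigma'}\|_{L^1}.
\]
We may thus take $\sigma^2=\sigma^2(v_t)$ and replace $\nu_t$ by $F\Pi$, at a cost of $3\varepsilon+o(1)$.

Define $T^\infty$ on measures on $\R^2$ by the same formula, where now $z$ is the sum of the coordinates and a parent produces a gamete with law $N(z/2,V_g/4)$. This map is also $3$-Lipschitz. Under $N_t$, given the score $y$, the sum $z$ is normal with mean $A(v_t)y$ and variance $v_t(1-A(v_t))$. It follows that $T^\infty N_t=N_{t+1}$.

Let $F_0$ be bounded and continuous, and let $\pi=\bigotimes_ip_i$. The density of $R(F_0\Pi)$ with respect to $\pi$ at $g$ is
\begin{equation}\label{gamdens}
\EE\Big[F_0\Big(\frac{s(g)+s(g')+S'}2,\frac{s(g)+s(g')-S'}2\Big)\Big],\qquad
S'=\sum_i\epsilon_i\big(a_i(g_i)-a_i(g_i')\big).
\end{equation}
Here $g'$ has law $\pi$, and independently $\epsilon_i=-1$ for $i\in I$ and $\epsilon_i=1$ otherwise, with $I$ drawn from $(r_I)$.

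Let $g$ have law $\pi$, and let $(g'',\epsilon')$ be an independent copy of $(g',\epsilon)$, defining $S''$. Given the signs, the vector $(s(g),s(g'),S',s(g''),S'')$ is a sum of small independent vectors. Up to sign, its non-zero off-diagonal covariances are $\sum_i\epsilon_iw_i$, $\sum_i\epsilon_i'w_i$ and $\sum_i\epsilon_i\epsilon_i'w_i$. As $\EE[\epsilon_i\epsilon_j]=1-2r_{ij}$, they tend to $0$ in $L^2$ by \ref{Hfree}. So the five variables are asymptotically independent and normal.

Let $\overline{F_0}(s(g))$ be the expression \eqref{gamdens} with $s(g')$ and $S'$ replaced by independent $N(0,V_g/2)$ and $N(0,V_g)$ variables. Expanding the square shows that the difference between \eqref{gamdens} and $\overline{F_0}(s(g))$ tends to $0$ in $L^2(\pi)$. Also, $\overline{F_0}$ is the density, with respect to $N(0,V_g/2)$, of the gametes produced by $F_0\gamma$ in the definition of $T^\infty$.

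Apply this to $F_y=F\varphi^y$ for each $y$. Since $F$ has compact support, $(\sup F_y)^2/\gamma(F_y)$ and $\sup F_y$ are integrable in $y$. The function
\[
F'=\int\frac{\overline{F_y}\otimes\overline{F_y}}{\gamma(F_y)}\,dy
\]
is therefore bounded and continuous, and dominated convergence gives $\|T_\sigma(F\Pi)-F'\Pi\|\to0$. Moreover $F'\gamma=T^\infty(F\gamma)$ is within $3\varepsilon$ of $N_{t+1}$. Cutting $F'$ off outside a large compact set gives (i).
\end{proof}

Part (a) of the theorem is immediate from Lemma~\ref{lemfixed}. Part (c) follows from Theorems~\ref{thconv} and~\ref{thlarge} by letting $t\to\infty$.

To prove (b), we first bound the entropy at a fixed time $\tau$. Let $\phi(u)=u\min(\log u,M)$. For every $\delta>0$ there is $C$ such that $|\phi(u)-\phi(u')|\le\delta+C|u-u'|$ for all $u,u'\ge0$. Hence (i) gives $\Pi(\phi(f_\tau))\to\gamma(\phi(dN_\tau/d\gamma))$. Letting $M\to\infty$ and using (ii), we obtain
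\begin{equation}\label{entbound}
\limsup_nH(\nu_\tau\,|\,\Pi)\le H(N_\tau\,|\,\gamma)=\chi(v_\tau/V_g)+\chi(d_\tau/V_g),
\end{equation}
where $\chi(u)=\frac12(u-1-\log u)$.

Set $\beta_F=1/\sigma^2(V_F)=A_F/V_g$ and $\nu^\circ=e^{\beta_Fz^2/2}\Pi/\mc Z_n$, where $\mc Z_n$ is the normalising constant. Since $A_F<\theta$, \eqref{expmom} holds for some $b>\beta_F$. Consequently $\mc Z_n\to(V_F/V_g)^{1/2}$, the law of $z$ under $\nu^\circ$ tends to $N(0,V_F)$, and $\nu^\circ(e^{2cz^2})$ stays bounded for some $c>0$. For $t\ge\tau$, the concavity of $\Gamma$ and the monotonicity of $G(\nu_t)$ give
\begin{align*}
H(\nu_t\,|\,\nu^\circ)&=H(\nu_t\,|\,\Pi)-\tfrac12\beta_FV(\nu_t)+\log\mc Z_n\\
&\le H(\nu_t\,|\,\Pi)-\Gamma(V(\nu_t))+\Gamma(V_F)-\tfrac12\beta_FV_F+\log\mc Z_n\\
&\le H(\nu_\tau\,|\,\Pi)-\Gamma(V(\nu_\tau))+\Gamma(V_F)-\tfrac12\beta_FV_F+\log\mc Z_n .
\end{align*}
Let $n\to\infty$ and then $\tau\to\infty$. By \eqref{entbound} and \eqref{AF},
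\[
\limsup_{\tau\to\infty}\ \limsup_{n\to\infty}\ \sup_{t\ge\tau}H(\nu_t\,|\,\nu^\circ)\le\frac12\Big(\frac{V_F}{V_g}-1-\beta_FV_F\Big)=0 .
\]
Pinsker's inequality then controls the law of $z$ for $t\ge\tau$. Its tails are controlled by the entropy inequality
\[
c\,\nu_t\big(z^2\mathbf 1_{\{|z|>M\}}\big)\le H(\nu_t\,|\,\nu^\circ)+\log\nu^\circ\big(\exp(cz^2\mathbf 1_{\{|z|>M\}})\big),
\]
whose last term tends to $0$ as $M\to\infty$, uniformly for large $n$. Since $v_t\to V_F$, we conclude that $\limsup_n\sup_{t\ge\tau}e_n(t)\to0$ as $\tau\to\infty$. The times $t<\tau$ are covered by (a). \qed

\appendix
\section{Appendix: assortment on several traits}

Let the effects $a_i(\alpha)$ belong to $\R^m$, so that $V(\nu)$ is a covariance matrix. Suppose that, given the genotype, the score is normal with mean $z$ and covariance $\Sigma(V)=\Sigma_0+kV$, where $\Sigma_0$ is positive definite and $k\ge0$. The analogue of the rule of \S\ref{secmodel} is $\Sigma_0=V_E/\rho$ and $k=(1-\rho)/\rho$. Set $\Gamma(V)=\frac1{2k}\log\det\Sigma(V)$ if $k>0$, and $\Gamma(V)=\frac12\tr(\Sigma_0^{-1}V)$ if $k=0$.

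\begin{prop}\label{propmulti}
Assume \ref{Hsym} and \ref{Hlink}, and that $V(\nu_0)$ is positive definite. Then Theorem~\ref{thconv} holds, with the exponent in \eqref{CW} replaced by $\frac12z^{\top}\Sigma(V(\nu))^{-1}z$.
\end{prop}

\begin{proof}
The function $\Gamma$ is concave, with gradient $\frac12\Sigma(V)^{-1}$. The argument of \S\ref{secproofconv} applies with $y_t\in[-1,1]^m$, once we have bounded the last difference in \eqref{balance}.

Write $\Sigma=\Sigma(V)$, $\Sigma'=\Sigma(V')$ and $\Delta=V'-V$. Since $\EE[YZ'^{\top}]=V$ is invertible, so is $V'$. The vector $Y-VV'^{-1}Z'$ has covariance $\Sigma+\Delta-\Delta V'^{-1}\Delta$. Bounding the logarithm of each eigenvalue $u$ by $u-1$, we get
\[
\mathsf h(Y\mid X')-\mathsf h(Y\mid X)\le\tfrac12\tr(\Sigma^{-1}\Delta)-\tfrac12\tr(\Sigma^{-1}\Delta V'^{-1}\Delta).
\]
Now $\Sigma^{-1}-\Sigma'^{-1}=k\Sigma^{-1}\Delta\Sigma'^{-1}$, and $k\Sigma'^{-1}\le V'^{-1}$ as quadratic forms. The right-hand side is therefore at most $\frac12\tr(\Sigma'^{-1}\Delta)$, which by concavity is at most $\Gamma(V')-\Gamma(V)$.
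\end{proof}

\end{document}
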